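\documentclass[a4paper,oneside]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}
\usepackage{makecell}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{oproblem}{Open problem}[section]

\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eqdef}{\doteq}
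\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\nrm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\ip}[2]{\langle #1, #2 \rangle_{\pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pimin}{\pi_\star}
\newcommand{\Qmin}{Q_{\min}}
\newcommand{\Qmax}{Q_{\max}}
\newcommand{\Pmax}{P_{\max}}
\newcommand{\tmix}{t_{\mathsf{mix}}}
\newcommand{\tunif}{t_{\mathsf{unif}}}
\newcommand{\gps}{\gamma_{\mathsf{ps}}}

\title{Worst-Case Mixing Time of Non-lazy \\ Random Walks on Eulerian Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the simple random walk on an aperiodic Eulerian digraph with $n$ vertices and minimum degree $\delta$ mixes uniformly within
$$\bigO\left(\frac{n^3}{\delta}\right)$$
steps, and that regular digraphs of every degree attain this order. The bound requires neither the laziness assumed by \citet{bps2018} nor the expansion assumed by \citet{montenegro2009}, and it settles, for Eulerian digraphs, the latter's problem of finding the order of the slowest walk without holding. We also obtain the optimal orders $mn^2$ for multigraphs with $m$ edges, and $n^3/\eta$ for doubly stochastic matrices with smallest positive entry $\eta$. All three upper bounds come from one inequality, valid for every finite ergodic chain, which we derive from the reversible dilations of its skipped chains.
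\end{abstract}

\tableofcontents

\section{Introduction}
\label{section:introduction}

Let $G$ be a connected Eulerian digraph with $n$ vertices and $m$ edges, and let $P$ be the transition matrix of its simple random walk. If the walk is made lazy, that is, if $P$ is replaced with $(I+P)/2$, then it mixes in $\bigO(mn)$ steps, as it does on an undirected graph \citep{bps2018}. The walk $P$ itself converges if and only if $G$ is aperiodic, but this criterion says nothing about speed. A digraph can be one edge away from having a long period, and its walk then circulates many times before forgetting its phase. \citet{montenegro2009} raised the problem of finding the slowest walks without holding, and asked which non-lazy directed walks mix rapidly. He obtained a bound of $\bigO(m^2)$ for Eulerian digraphs under an expansion hypothesis. To our knowledge, the worst-case order has remained unknown without such a hypothesis (see Table~\ref{table:comparison}). We prove that it is $n^3$, and that it is $n^3/\delta$ when the minimum degree is $\delta$.

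Our starting point is the method by which \citet{wk2024} estimate the relaxation time of a non-reversible chain from data: observe the chain once every $k$ steps, pass to the reversible dilation of this skipped chain, and pay a factor $k$ to return to the original time scale. Two facts turn it into a sharp extremal tool. First, although the entries of $P^k$ can be exponentially small, every cut of every skipped chain carries at least a quarter of the flow of one edge. The reversiblized skipped chains therefore have commute times $\bigO(mn/\delta)$, uniformly in $k$. Second, skipping rates of order at most $n^2/m$ are always sufficient. The number of edges cancels in the product.

\subsection{Motivation and applications}
Laziness is usually treated as harmless, since it costs a factor of two for reversible chains. For non-reversible chains it changes the dynamics, and its effect on the mixing time can be polynomial in $n$. A bound for $(I+P)/2$ thus says little about a process whose kernel $P$ is imposed on us. One example is a trajectory that we observe but do not control, for which concentration inequalities \citep{paulin2015} and estimation guarantees \citep{wk2024} are stated in terms of the mixing parameters of $P$. Another is distributed averaging with a doubly stochastic matrix, where the standard quadratic bound on the number of rounds assumes that every agent gives positive weight to its own value \citep{nedic2009}. Eulerian digraphs are a natural class in which to seek a universal bound. They include undirected graphs and regular digraphs, whereas on general digraphs even the lazy walk can take exponential time to mix.

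\subsection{Main contributions}
Below, $\tunif$ is the uniform mixing time and $\tmix \leq \tunif$ is the total variation mixing time. No result assumes reversibility or a holding probability.
\begin{enumerate}
    \item[$\star$] Theorem~\ref{theorem:eulerian}. For the simple random walk on any connected aperiodic Eulerian digraph with minimum degree $\delta$,
    $$\tunif = \bigO\left( \frac{n^3}{\delta} \right).$$
    \item[$\star$] Corollary~\ref{corollary:weighted}. For multigraphs with $m$ edges, and for doubly stochastic matrices with smallest positive entry $\eta$, we have respectively
    $$\tunif = \bigO\left(mn^2\right), \qquad \tunif = \bigO\left(\frac{n^3}{\eta}\right).$$
    \item[$\star$] Theorem~\ref{theorem:lower}. These three bounds are attained up to universal constants, already by $\tmix$. In particular, the worst case over $d$-regular digraphs is $\Theta(n^3/d)$ whenever $d$ divides $n$ and $2 \leq d \leq n/4$.
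    \item[$\star$] Theorem~\ref{theorem:general}. Every finite ergodic chain satisfies
    $$\tunif = \bigO(KH).$$
    Here $K \leq n$ measures the dependence between two consecutive states, and $H$ is the largest commute time of the reversiblized $k$-skipped chains with $k \leq 16K$.
    \item[$\star$] Lemma~\ref{lemma:cut}. Skipping never thins a cut below a quarter of the smallest positive edge flow of the original chain.
\end{enumerate}

\subsection{Outline}
The remainder of Section~\ref{section:introduction} reviews earlier work and fixes notation. Section~\ref{section:general} selects the skipping rates and proves Theorem~\ref{theorem:general}. Section~\ref{section:eulerian} bounds the commute times of the skipped chains, deduces the results for digraphs, and constructs matching examples. Section~\ref{section:proofs} contains the proof of one auxiliary estimate.

\subsection{Related work}

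\subsubsection{Reversible or lazy setting}
The cubic worst case for undirected graphs is classical, both for eigenvalues \citep{landau1981} and for the mixing time \citep{aldousfill,levinperes}. \citet{mihail1989} and \citet{fill1991} extended conductance and spectral bounds to lazy non-reversible chains. For Eulerian digraphs, \citet{bps2018} proved that the lazy walk has $\tunif = \bigO(mn)$, and $\tunif = \bigO(n^2)$ in the regular case. Theorem~\ref{theorem:lower} shows that both statements fail without laziness.

\subsubsection{General, non-lazy setting}
The closest result to ours is the $\bigO(m^2)$ bound of \citet{montenegro2009}, see also \citet[Example~6.4]{montenegrotetali}. It is proved with evolving sets and requires the neighborhoods of sets to expand in one step. Bounds through the multiplicative reversiblization \citep{fill1991}, or through its Cheeger constant \citep{ruotolo2025}, also look at a single step. They are vacuous for some aperiodic digraphs, including our extremal ones. The pseudo-spectral gap of \citet{paulin2015} considers all powers of $P$ and is always positive, but its definition does not indicate which power to use. \citet{jerison2013} bounds the mixing time by eigenvalues alone, at the price of a factor $n$.

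\begin{table}
\renewcommand{\arraystretch}{1.8}
\begin{center}
\begin{tabular}{c|c|c|c}
Reference & Hypothesis & Eulerian & $d$-regular \\ \hline
\citet{montenegro2009} & expansion & $\bigO(m^2)$ & $\bigO(n^2d^2)$ \\ \hline
\citet{bps2018} & lazy walk & $\bigO(mn)$ & $\bigO(n^2)$ \\ \hline
Theorems~\ref{theorem:eulerian} and \ref{theorem:lower} & \makecell{aperiodic \\ (necessary)} & $\Theta(n^3)$ & $\Theta(n^3/d)$
\end{tabular}
\end{center}
\caption{Worst-case mixing times on connected Eulerian digraphs with $n$ vertices and $m$ edges. The first row concerns $\tmix$, the second $\tunif$, and the third both.}
\label{table:comparison}
\end{table}

\subsubsection{Time averages and near-periodicity}
\citet{chatterjee2023}, \citet{hermon2023} and \citet{xu2026} develop spectral theories for time averages of non-reversible chains, which are insensitive to periodicity. In the other direction, \citet{lange2015} and \citet{vadhanzhang2026} relate the spectra of rotated Laplacians to nearly periodic components. These works do not determine the worst-case mixing time. The quantity $\calD_1(zu,u)$ below is the quadratic form of such a Laplacian, and we use the usual diamagnetic comparison between $u$ and $\abs{u}$.

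We borrow three further ideas. Applying Parseval's identity to a windowed orbit is the standard route from resolvent bounds to decay \citep{helffer2010,wei2021}. Bounding an energy by the squared gaps between sorted values appears in \citet{nedic2009}. Finally, Lemma~\ref{lemma:rates} was suggested by the theorem of \citet{huang2013} that every Eulerian digraph has a cycle of length $\bigO(n^2/m)$, although a short cycle alone would not suffice for us.

\subsection{Preliminaries}

\subsubsection{Notation}
Throughout, $\calX$ is a set of $n \geq 2$ states, and $P$ is an ergodic (irreducible and aperiodic) transition matrix on $\calX$. Every power $P^k$ is then irreducible. We denote by $\pi$ the stationary distribution, and put $\pimin \eqdef \min_x \pi(x)$. The edge flow is $Q(x,y) \eqdef \pi(x)P(x,y)$. Its smallest positive entry is $\Qmin$ and its largest entry is $\Qmax$, while $\Pmax$ is the largest entry of $P$. Thus
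\begin{equation}
\label{eq:trivial}
    \Qmin \leq \pimin, \qquad n \Pmax \geq 1, \qquad P^k(x,y) \leq \Pmax \quad (k \geq 1).
\end{equation}
The symbol $\bbE$ refers to the stationary chain $(X_t)_{t \geq 0}$, and $\bbP_x, \bbE_x$ refer to the chain started at $x$.

\subsubsection{Eulerian digraphs and mixing times}
A digraph may have loops and pairs of opposite edges, but no parallel edges. When parallel edges are allowed, we speak of a multigraph. Either is Eulerian when the in-degree and out-degree of each vertex $x$ have a common value $d(x)$, and aperiodic when the lengths of its directed cycles have greatest common divisor $1$. The simple random walk follows a uniformly chosen outgoing edge. If the graph is connected, Eulerian and aperiodic, the walk is ergodic with $\pi(x) = d(x)/m$, and each edge carries flow $1/m$. We use
\begin{equation*}
\begin{split}
    \tmix &\eqdef \min \set{ t \geq 1 \colon \max_{x} \nrm{P^t(x,\cdot) - \pi}_{\mathsf{TV}} < 1/4 }, \\
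    \tunif &\eqdef \min \set{ t \geq 1 \colon \max_{x,y} \abs{ P^t(x,y)/\pi(y) - 1 } \leq 1/4 }.
\end{split}
\end{equation*}
Both distances are non-increasing in $t$, and $\tmix \leq \tunif$.

\subsubsection{Skipped chains and their reversible dilations}
We equip $\C^{\calX}$ with $\ip{f}{g} \eqdef \sum_x \pi(x) f(x) \overline{g(x)}$ and with the associated norm $\nrm{\cdot}_\pi$. A function is centered when $\ip{f}{\one} = 0$. The operator $P$ preserves centered functions, and is a contraction for $\nrm{\cdot}_\pi$ and for $\nrm{\cdot}_\infty$. Its adjoint is the time reversal $P^\star(x,y) = \pi(y)P(y,x)/\pi(x)$.

The $k$-skipped chain has transition matrix $P^k$. Following \citet{wk2024}, its reversible dilation is
$$\mathscr{S}_\pi(P^k) \eqdef \begin{pmatrix} 0 & P^k \\ (P^\star)^k & 0 \end{pmatrix},$$
a chain on two copies of $\calX$ that is reversible with respect to $\frac{1}{2}(\pi, \pi)$. A function on the two copies is a pair $(g,f)$, and twice its Dirichlet form equals
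\begin{equation}
\label{eq:dilation-form}
    \calD_k(g,f) \eqdef \bbE \abs{f(X_k) - g(X_0)}^2 = \nrm{f}_\pi^2 + \nrm{g}_\pi^2 - 2 \operatorname{Re} \ip{P^k f}{g}.
\end{equation}
On the diagonal we recover the Dirichlet form of the additive reversiblization $(P^k + (P^\star)^k)/2$,
\begin{equation*}
    \calE_k(u) \eqdef \tfrac{1}{2} \calD_k(u,u) = \operatorname{Re} \ip{(I - P^k)u}{u}.
\end{equation*}

\section{Mixing through skipped chains}
\label{section:general}

The general bound involves two parameters. The first limits the skipping rates that we need, and the second measures how well connected the skipped chains are.

\begin{definition}
\label{definition:parameters}
With $\kappa(x,y) \eqdef P(x,y)/\pi(y)$, we set
\begin{equation*}
    K \eqdef \left( \bbE \sqrt{\kappa(X_0,X_1)} \right)^2, \qquad
    H \eqdef \max_{1 \leq k \leq 16K} \; \sup_{u} \frac{(\max u - \min u)^2}{\calE_k(u)},
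\end{equation*}
where $k$ is an integer and $u$ ranges over the non-constant real functions.
\end{definition}

By the Dirichlet principle, the inner supremum is the largest commute time of the chain $(P^k + (P^\star)^k)/2$. It is finite because $P^k$ is irreducible. Treating real and imaginary parts separately, we obtain for all $u \in \C^{\calX}$ and $k \leq 16K$ that
\begin{equation}
\label{eq:oscillation}
    \max_{x,y} \abs{u(x) - u(y)}^2 \leq H \calE_k(u).
\end{equation}

\subsection{Properties of the dilations and of the parameters}

For a complex number $z$ with $\abs{z} = 1$ and a function $u \in \C^{\calX}$, let
$$\eps(z,u) \eqdef \nrm{zu - Pu}_\pi \nrm{u}_\pi.$$
This quantity is small when $u$ is close to rotating by $z$ at each step. The first lemma evaluates the dilations on the pairs that we will need. It matters that the bound in $(ii)$ is linear in $k$.

\begin{lemma}
\label{lemma:dilation}
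Let $u \in \C^{\calX}$, $\abs{z} = 1$, $k \in \N$ and $\eps = \eps(z,u)$. Then
\begin{enumerate}[$(i)$]
    \item $\calD_1(Pu, u) = \nrm{u}_\pi^2 - \nrm{Pu}_\pi^2$,
    \item $\calD_k(z^k u, u) \leq 2k\eps$,
    \item $\calE_1(\abs{u}) \leq \eps$,
    \item $\calE_k(u) \leq 2k\eps + \abs{z^k - 1}^2 \nrm{u}_\pi^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement $(i)$ is \eqref{eq:dilation-form} with $g = Pu$ and $f = u$. The same formula gives
$$\calD_k(z^k u, u) = 2 \operatorname{Re} \ip{z^k u - P^k u}{z^k u}.$$
Since $z^k I - P^k = \sum_{j=0}^{k-1} z^{k-1-j} P^j (zI - P)$ and $P$ is a contraction, we have $\nrm{z^k u - P^k u}_\pi \leq k \nrm{zu - Pu}_\pi$, which proves $(ii)$. The last two statements follow from $(ii)$ and the pointwise inequalities
\begin{equation*}
\begin{split}
    \big| \abs{u(y)} - \abs{u(x)} \big| &\leq \abs{u(y) - zu(x)}, \\
    \tfrac{1}{2} \abs{u(y) - u(x)}^2 &\leq \abs{u(y) - z^k u(x)}^2 + \abs{z^k - 1}^2 \abs{u(x)}^2. \qedhere
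\end{split}
\end{equation*}
\end{proof}

The parameter $K$ will be used through a truncation of $P$. For $s > 0$, let
\begin{equation*}
    R_s(x,y) \eqdef \min \set{P(x,y), s\pi(y)}, \qquad r_s(x) \eqdef 1 - \sum_{y} R_s(x,y).
\end{equation*}

\begin{lemma}
\label{lemma:parameters}
The following statements hold.
\begin{enumerate}[$(i)$]
    \item $1 \leq K \leq \min \set{n, n^2 \Qmax}$.
    \item $\sum_x \pi(x) r_s(x) \leq \sqrt{K/s}$ for every $s > 0$.
    \item $H \geq 1/\pimin$.
    \item $P$ and $P^\star$ have the same parameters $K$ and $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\bbE[1/\kappa(X_0,X_1)] = \sum_{Q(x,y) > 0} \pi(x)\pi(y) \leq 1$, so $K \geq 1$ by Jensen's inequality. From $\kappa(x,y) \leq 1/\pi(y)$ we get $\sqrt{K} \leq \sum_y \sqrt{\pi(y)} \leq \sqrt{n}$. From $\kappa(x,y) = Q(x,y)/(\pi(x)\pi(y))$ and the AM-GM inequality we get
\begin{equation*}
    \sqrt{K} \leq \sqrt{\Qmax} \sum_{x,y} \frac{Q(x,y)}{2} \left( \frac{1}{\pi(x)} + \frac{1}{\pi(y)} \right) = n \sqrt{\Qmax}.
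\end{equation*}
This proves $(i)$. The sum in $(ii)$ is at most the probability that $\kappa(X_0,X_1) > s$, and Markov's inequality applied to $\sqrt{\kappa}$ bounds it by $\sqrt{K/s}$. For $(iii)$, apply \eqref{eq:oscillation} to $u = \one_{\{x\}}$, for which $\calE_1(u) \leq \pi(x)$. Finally, time reversal transposes both $Q$ and $\kappa$, and leaves every $\calE_k$ unchanged.
\end{proof}

After a time of order $H$, the chain need not be close to stationarity, but its density is of order at most $K$.

\begin{lemma}
\label{lemma:density}
For every integer $t \geq 24H$ and all $x, y \in \calX$, we have $P^t(x,y) \leq 64K\pi(y)$.
\end{lemma}
\begin{proof}
See Section~\ref{section:proof-density}.
\end{proof}

\subsection{Selection of the skipping rates}

We look for a skipping rate $k$ that cancels a slowly decaying rotation, in the sense that $z^k$ is close to $1$. The next lemma provides one random rate that works for all rotations simultaneously. The reason is that the laws of $X_1, \dots, X_N$ given $X_0$ must overlap once $N$ is a large multiple of $K$. If a state can be reached both at time $i$ and at time $j$, then $z^i$ and $z^j$ must nearly agree.

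\begin{lemma}
\label{lemma:rates}
There is a probability distribution $\nu$ on the integers $1 \leq k \leq 16K$, depending only on $P$, such that for all $\abs{z} = 1$ and $u \in \C^{\calX}$,
\begin{equation*}
    \min_x \abs{u(x)}^2 \sum_k \nu(k) \abs{z^k - 1}^2 \leq 288 K \eps(z,u).
\end{equation*}
\end{lemma}
\begin{proof}
Let $N = \ceil{16K}$, and for $1 \leq i \leq N$ put $\mu_i \eqdef P^{i-1} R_{4K}$. By construction and by Lemma~\ref{lemma:parameters}-$(ii)$,
\begin{equation}
\label{eq:mu}
    \mu_i(x,y) \leq P^i(x,y), \qquad \mu_i(x,y) \leq 4K\pi(y), \qquad \sum_{x,y} \pi(x) \mu_i(x,y) \geq \frac{1}{2}.
\end{equation}
Write $M \eqdef \sum_{i=1}^N \mu_i$. For $i \neq j$, define
\begin{equation*}
    c_{ij}(x,y) \eqdef \pi(x) \frac{\mu_i(x,y) \mu_j(x,y)}{M(x,y)},
\end{equation*}
with $c_{ij}(x,y) = 0$ when $M(x,y) = 0$. These weights are symmetric in $i$ and $j$, and
\begin{equation}
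\label{eq:marginal}
    \sum_{j \colon j \neq i} c_{ij}(x,y) \leq \pi(x) P^i(x,y).
\end{equation}
Since $\sum_i \mu_i(x,y)^2 \leq 4K\pi(y) M(x,y)$, their total mass $Z$ satisfies
\begin{equation*}
    Z \geq \sum_{x,y} \pi(x) \big( M(x,y) - 4K\pi(y) \big) \geq \frac{N}{2} - 4K \geq \frac{N}{4}.
\end{equation*}
Let $\nu$ be the law of $\abs{i-j}$ when $(i,j,x,y)$ is drawn with probability $c_{ij}(x,y)/Z$. It is supported on $\set{1, \dots, N-1}$, and $N - 1 < 16K$. For all $i,j,x,y$,
\begin{equation*}
    \abs{z^{\abs{i-j}} - 1}^2 \abs{u(x)}^2 \leq 2 \abs{u(y) - z^i u(x)}^2 + 2 \abs{u(y) - z^j u(x)}^2.
\end{equation*}
Summing against $c_{ij}(x,y)$, we find
\begin{equation*}
    Z \min_x \abs{u(x)}^2 \sum_k \nu(k) \abs{z^k - 1}^2
    \stackrel{(a)}{\leq} 4 \sum_{i=1}^N \calD_i(z^i u, u)
    \stackrel{(b)}{\leq} 4N(N+1) \eps(z,u),
\end{equation*}
where $(a)$ uses symmetry and \eqref{eq:marginal}, and $(b)$ is Lemma~\ref{lemma:dilation}-$(ii)$. We conclude with $Z \geq N/4$ and $N + 1 \leq 18K$.
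\end{proof}

From now on we fix this distribution and write $\calE_\nu \eqdef \sum_k \nu(k) \calE_k$. Averaging \eqref{eq:oscillation} gives
\begin{equation}
\label{eq:sup-norm}
    \nrm{u}_\infty^2 \leq H \calE_\nu(u) \qquad \text{for every centered } u \in \C^{\calX}.
\end{equation}
At each frequency, a function is either small or almost invariant under the randomly skipped chain.

\begin{proposition}
\label{proposition:dichotomy}
Let $\abs{z} = 1$, $u \in \C^{\calX}$ and $\eps = \eps(z,u)$. If $\nrm{u}_\pi^2 > 4H\eps$, then $\calE_\nu(u) \leq 1200 K \eps$.
\end{proposition}
\begin{proof}
By \eqref{eq:oscillation} with $k = 1$ and Lemma~\ref{lemma:dilation}-$(iii)$,
$$\max \abs{u} - \min \abs{u} \leq \sqrt{H\eps} < \nrm{u}_\pi / 2.$$
As $\max \abs{u} \geq \nrm{u}_\pi$, it follows that $\min \abs{u} \geq \nrm{u}_\pi/2$. Lemma~\ref{lemma:dilation}-$(iv)$ and Lemma~\ref{lemma:rates} now yield
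\begin{equation*}
    \calE_\nu(u) \leq 32K\eps + 4 \min_x \abs{u(x)}^2 \sum_k \nu(k) \abs{z^k - 1}^2 \leq (32 + 1152) K \eps. \qedhere
\end{equation*}
\end{proof}

\subsection{Upper bound on the uniform mixing time}

\begin{theorem}[Reduction to skipped chains]
\label{theorem:general}
Let $P$ be an ergodic transition matrix on a finite space, with parameters $K$ and $H$ as in Definition~\ref{definition:parameters}. Then
\begin{equation*}
    \tunif \leq 10^5 KH.
\end{equation*}
\end{theorem}

\begin{proof}
Let $T = \ceil{24800 KH}$, $t_0 = \ceil{24H}$ and $t_1 = 2T + t_0$. The main task is to show that every centered $f$ with $\nrm{f}_\pi = 1$ satisfies
\begin{equation}
\label{eq:goal}
    \nrm{P^{t_1} f}_\infty \leq 1/2.
\end{equation}

\emph{Passage to the frequency domain.}

For $t \in \Z$, let $\chi(t) \eqdef \max \set{0, 1 - \abs{t - T}/T}$. This window vanishes outside $(0,2T)$, and
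\begin{equation}
\label{eq:window}
    \sum_t \chi(t)^2 = \frac{2T^2 + 1}{3T} \in \left[ \frac{2T}{3}, T \right], \qquad \sum_t \big( \chi(t) - \chi(t-1) \big)^2 = \frac{2}{T}.
\end{equation}
For $\abs{z} = 1$, define the centered function
\begin{equation*}
    u_z \eqdef \sum_{t=0}^{2T} z^{-t} \chi(t) P^t f, \qquad \text{so that} \qquad
    u_z - \overline{z} P u_z = \sum_{t=1}^{2T} z^{-t} \big( \chi(t) - \chi(t-1) \big) P^t f.
\end{equation*}
Let $dz$ denote the uniform probability measure on the unit circle. Since $\nrm{P^t f}_\pi \leq 1$, Parseval's identity and \eqref{eq:window} give $\int \nrm{u_z}_\pi^2 dz \leq T$ and $\int \nrm{z u_z - P u_z}_\pi^2 dz \leq 2/T$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:total-defect}
    \int \eps(z, u_z) \, dz \leq \sqrt{2}.
\end{equation}

\emph{Splitting the frequencies.}

Let $\Omega$ be the open set of those $z$ for which $\nrm{u_z}_\pi^2 > 4H\eps(z,u_z)$. For $t \in \Z$, put
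\begin{equation*}
    a_t \eqdef \int_{\Omega} z^t u_z \, dz, \qquad b_t \eqdef \int_{\Omega^\complement} z^t u_z \, dz.
\end{equation*}
Both functions are centered, and $a_t + b_t = \chi(t) P^t f$ for $0 \leq t \leq 2T$. We have
\begin{equation}
\label{eq:a}
    \sum_{t \in \Z} \nrm{a_t}_\infty^2
    \stackrel{(a)}{\leq} H \sum_{t \in \Z} \calE_\nu(a_t)
    \stackrel{(b)}{=} H \int_\Omega \calE_\nu(u_z) \, dz
    \stackrel{(c)}{\leq} 1200 \sqrt{2} KH.
\end{equation}
Here $(a)$ is \eqref{eq:sup-norm}. Equality $(b)$ is Parseval's identity for the functions $z \mapsto \one_\Omega(z) (u_z(x) - u_z(y))$, which applies because $\nu$ does not depend on $z$. Inequality $(c)$ combines Proposition~\ref{proposition:dichotomy} with \eqref{eq:total-defect}. On the remaining frequencies, the definition of $\Omega$ gives
\begin{equation}
\label{eq:b}
    \sum_{t \in \Z} \nrm{b_t}_\pi^2 = \int_{\Omega^\complement} \nrm{u_z}_\pi^2 \, dz \leq 4\sqrt{2} H.
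\end{equation}

\emph{Return to the time domain.}

By Jensen's inequality and Lemma~\ref{lemma:density}, $\nrm{P^{t_0} b_t}_\infty^2 \leq 64K \nrm{b_t}_\pi^2$. Hence, for $0 \leq t \leq 2T$,
\begin{equation*}
    \chi(t)^2 \nrm{P^{t_1} f}_\infty^2 \leq \chi(t)^2 \nrm{P^{t_0 + t} f}_\infty^2 \leq 2 \nrm{a_t}_\infty^2 + 128 K \nrm{b_t}_\pi^2.
\end{equation*}
Summing over $t$ and using \eqref{eq:window}, \eqref{eq:a} and \eqref{eq:b}, we obtain
\begin{equation*}
    \frac{2T}{3} \nrm{P^{t_1} f}_\infty^2 \leq 2912 \sqrt{2} KH \leq 4120 KH.
\end{equation*}
Our choice of $T$ then implies \eqref{eq:goal}.

\emph{Conclusion by time reversal.}

The function $h_x \eqdef P^{t_1}(x,\cdot)/\pi - 1$ is centered, and $P^{t_1}f(x) = \ip{f}{h_x}$ for every centered $f$. Thus \eqref{eq:goal} states that $\nrm{h_x}_\pi \leq 1/2$. By Lemma~\ref{lemma:parameters}-$(iv)$, the same bound holds for $h^\star_y \eqdef (P^\star)^{t_1}(y,\cdot)/\pi - 1$. Consequently,
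\begin{equation*}
    \abs{ \frac{P^{2t_1}(x,y)}{\pi(y)} - 1 } = \abs{\ip{h_x}{h^\star_y}} \leq \frac{1}{4}.
\end{equation*}
Finally, $2t_1 \leq 99200KH + 48H + 6 \leq 10^5 KH$, since $K, H \geq 1$.
\end{proof}

\begin{remark}
The usual passage from the pseudo-spectral gap to the mixing time costs a factor $\log(1/\pimin)$ \citep[Proposition~3.4]{paulin2015}. Splitting the frequencies avoids this loss. The part $a_t$ is controlled directly in the supremum norm, while the bound \eqref{eq:b} on $b_t$ is smaller by exactly the factor $K$ that Lemma~\ref{lemma:density} consumes.
\end{remark}

\section{Worst-case mixing on Eulerian digraphs}
\label{section:eulerian}

Lemma~\ref{lemma:parameters} already bounds $K$. To bound $H$, we need to understand the connectivity of $P^k$ without any control on its individual entries.

\subsection{Connectivity of the skipped chains}

The flow of the $k$-skipped chain from a set $S$ to its complement is $\calE_k(\one_S)$. We follow the indicator of $S$ through $k$ consecutive copies of the dilation of $P$. Either it remains an indicator and ends on a different set, or it is split at some step. Both events cost a constant fraction of one edge.

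\begin{lemma}
\label{lemma:cut}
For every $k \in \N$ and every non-empty $S \subsetneq \calX$,
\begin{equation*}
    \calE_k(\one_S) \geq \Qmin / 4.
\end{equation*}
\end{lemma}
\begin{proof}
Let $f_j \eqdef P^j \one_S$, which takes values in $[0,1]$. Expanding the square and then applying Lemma~\ref{lemma:dilation}-$(i)$ gives
\begin{equation}
\label{eq:telescope}
\begin{split}
    2\calE_k(\one_S) &= \nrm{f_0 - f_k}_\pi^2 + \nrm{f_0}_\pi^2 - \nrm{f_k}_\pi^2 \\
    &= \nrm{f_0 - f_k}_\pi^2 + \sum_{j=0}^{k-1} \calD_1(f_{j+1}, f_j),
\end{split}
\end{equation}
in which every term is non-negative.

Suppose first that $f_0, \dots, f_k$ are all indicator functions. Since $P^k$ is irreducible, $f_k \neq f_0$. The first term in the last line of \eqref{eq:telescope} is then at least $\pimin \geq \Qmin$.

Otherwise, there is $j < k$ such that $f_j$ is an indicator function and $f_{j+1}$ is not. Choose $x$ with $\alpha \eqdef f_{j+1}(x) \in (0,1)$. As $\alpha$ is the average of $f_j$ under $P(x,\cdot)$, there are states $y, y'$ with $Q(x,y), Q(x,y') > 0$, $f_j(y) = 1$ and $f_j(y') = 0$. Therefore
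\begin{equation*}
    \calD_1(f_{j+1}, f_j) \geq \Qmin \left( (1 - \alpha)^2 + \alpha^2 \right) \geq \Qmin / 2. \qedhere
\end{equation*}
\end{proof}

Lemma~\ref{lemma:cut} alone gives $H \leq 4n/\Qmin$. When the rows of $P$ are spread out, the states form clusters and we gain a factor $\Pmax$.

\begin{lemma}
\label{lemma:commute}
For every $k \in \N$ and every real function $u$,
\begin{equation*}
    (\max u - \min u)^2 \leq \frac{216 \, n \Pmax}{\Qmin} \calE_k(u).
\end{equation*}
In particular, $H \leq 216 \, n \Pmax / \Qmin$.
\end{lemma}
\begin{proof}
Order the states as $x_1, \dots, x_n$ so that the values $v_i \eqdef u(x_i)$ are non-decreasing. Put $\Delta_i \eqdef v_{i+1} - v_i$ and $S_i \eqdef \set{x_1, \dots, x_i}$. For $j < l$, we have $(v_l - v_j)^2 \geq \sum_{j \leq i < l} \Delta_i^2$. Hence $\calE_k(u) \geq \sum_i \Delta_i^2 \calE_k(\one_{S_i})$. Next, put $e_i \eqdef \sum_y P^k(x_i,y) (u(y) - v_i)^2$, so that $\sum_i \pi(x_i) e_i = 2\calE_k(u)$. By Lemma~\ref{lemma:cut} and \eqref{eq:trivial},
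\begin{equation}
\label{eq:two-sums}
    \sum_{i=1}^{n-1} \Delta_i^2 \leq \frac{4\calE_k(u)}{\Qmin}, \qquad \sum_{i=1}^n e_i \leq \frac{2\calE_k(u)}{\Qmin}.
\end{equation}

Let $b \eqdef \floor{1/(2\Pmax)} + 1$. Divide the $n-1$ gaps into $B = \ceil{(n-1)/b}$ groups of at most $b$ consecutive gaps. Note that $B \leq 2n\Pmax + 1 \leq 3n\Pmax$. Consider the group $\Delta_j, \dots, \Delta_{l-1}$, of total length $L = v_l - v_j$. We claim that
\begin{equation}
\label{eq:group}
    L^2 \leq 18 \sum_{j < i < l} e_i + 9 \sum_{j \leq i < l} \Delta_i^2.
\end{equation}
We may assume $L > 0$. If no $v_i$ lies in the middle third of $[v_j, v_l]$, then one gap of the group is at least $L/3$, and \eqref{eq:group} holds. Suppose instead that $v_i$ lies in the middle third, so that $j < i < l$. The set $\set{x_{j+1}, \dots, x_{l-1}}$ has at most $b - 1$ elements, so its mass under $P^k(x_i,\cdot)$ is at most $(b-1)\Pmax \leq 1/2$. Every state outside this set has a value at distance at least $L/3$ from $v_i$. Thus $e_i \geq L^2/18$, and \eqref{eq:group} holds again.

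Summing \eqref{eq:group} over the groups and using \eqref{eq:two-sums}, we get $\sum L^2 \leq 72 \calE_k(u)/\Qmin$. The lemma follows because $(v_n - v_1)^2 \leq B \sum L^2$.
\end{proof}

\subsection{Upper bounds}

Theorem~\ref{theorem:general}, Lemma~\ref{lemma:parameters}-$(i)$ and Lemma~\ref{lemma:commute} together show that every ergodic chain on $n$ states satisfies
\begin{equation}
\label{eq:master}
    \tunif \leq c \, \frac{n \Pmax}{\Qmin} \min \set{ n, n^2 \Qmax },
\end{equation}
with $c = 216 \cdot 10^5$. We have not tried to optimize this constant.

\begin{theorem}[Eulerian digraphs]
\label{theorem:eulerian}
Let $G$ be a connected aperiodic Eulerian digraph with $n \geq 2$ vertices and minimum degree $\delta$. The simple random walk on $G$ satisfies
\begin{equation*}
    \tunif \leq c \, \frac{n^3}{\delta},
\end{equation*}
where $c$ is a universal constant.
\end{theorem}
\begin{proof}
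Apply \eqref{eq:master} with $\Qmin = \Qmax = 1/m$ and $\Pmax = 1/\delta$.
\end{proof}

\begin{corollary}[Multigraphs and doubly stochastic matrices]
\label{corollary:weighted}
With the same constant $c$, the following statements hold.
\begin{enumerate}[$(i)$]
    \item The simple random walk on a connected aperiodic Eulerian multigraph with $n$ vertices, $m$ edges and edge multiplicities at most $W$ has $\tunif \leq c \min \set{mn^2, Wn^3}$.
    \item An ergodic doubly stochastic $n \times n$ matrix with smallest positive entry $\eta$ has $\tunif \leq c n^3/\eta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply \eqref{eq:master} with $\Pmax \leq 1$. In $(i)$ we have $1/m \leq \Qmin \leq \Qmax \leq W/m$, and in $(ii)$ we have $\Qmin = \eta/n$.
\end{proof}

\begin{remark}
The operator $P^{\tunif}$ has norm at most $1/4$ on centered functions. In the setting of Theorem~\ref{theorem:eulerian}, the pseudo-spectral gap therefore satisfies $\gps = \Omega(\delta/n^3)$, and every eigenvalue $\lambda \neq 1$ satisfies $1 - \abs{\lambda} = \Omega(\delta/n^3)$.
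\end{remark}

\subsection{Matching lower bounds}

Our examples are cycles with one local defect. They are related to the motion of a single card in the overlapping cycles shuffle \citep{angel2008}.

\begin{theorem}[Optimality]
\label{theorem:lower}
There is a universal constant $c' > 0$ for which the following statements hold.
\begin{enumerate}[$(i)$]
    \item For all integers $d \geq 2$ and $p \geq 4$, there is a connected aperiodic $d$-regular digraph without loops on $n = pd$ vertices whose simple random walk has $\tmix \geq c' n^3/d$.
    \item For all $n \geq 4$ and $\eta \in (0,1/2]$, there is an ergodic doubly stochastic $n \times n$ matrix with smallest positive entry $\eta$ and $\tmix \geq c' n^3/\eta$. When $1/\eta$ is an integer, it is the simple random walk on a regular multigraph with $m = n/\eta$ edges, and the bound reads $c' mn^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
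In both constructions $\pi$ is uniform, and the states are divided into $p \geq 4$ levels $(V_i)_{i \in \Z_p}$ of equal size. Each step raises the level by $0$, $1$ or $2$. We start the chain in $V_{p-1}$, and call a lap the time between two successive visits to $V_{p-1}$.

\emph{A lower bound from the laps.}

Suppose that the laps are independent and identically distributed, with mean $p$ and variance $0 < \sigma^2 \leq 2$. Let $\gamma \eqdef p^2/(1024\sigma^2)$ and $j \eqdef \floor{\gamma}$, and let $T_j$ be the end of the $j$th lap. Chebyshev's inequality gives
$$\bbP \left( \abs{T_j - jp} > p/16 \right) \leq 256 j \sigma^2/p^2 \leq 1/4.$$
Let $A$ be the union of the levels within cyclic distance $p/8$ of $V_{p-1}$. Then $\pi(A) \leq 1/4 + 1/p \leq 1/2$. If $\abs{T_j - jp} \leq p/16$, then $X_{jp} \in A$. The total variation distance at time $jp$ is thus at least $1/4$, and $\tmix > jp$. When $\gamma \geq 1$, this gives $\tmix \geq p\gamma/2$. When $\gamma < 1$, we have $p \leq 45$, so $\tmix \geq 1 \geq p\gamma/45$. In either case,
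\begin{equation}
\label{eq:laps}
    \tmix \geq \frac{p^3}{46080 \, \sigma^2}.
\end{equation}

\emph{Construction for $(i)$.}

Take $\abs{V_i} = d$, and include every edge from $V_i$ to $V_{i+1}$. Choose $x \in V_0$, distinct $y, y' \in V_1$, and $w \in V_2$. Replace the edges $(x,y)$ and $(y',w)$ with $(x,w)$ and $(y',y)$. The resulting digraph is $d$-regular and connected, and has no loops or parallel edges. It has closed walks of lengths $p - 1$ and $p$, so it is aperiodic.

Every lap begins with a step to a uniform vertex of $V_0$, so the laps are independent and identically distributed. A lap has length $p - 1$ if it uses $(x,w)$, length $p + 1$ if it uses $(y',y)$, and length $p$ otherwise. The first two events are disjoint and have probability $1/d^2$ each. The mean is therefore $p$, and $\sigma^2 = 2/d^2$. Since $p^3d^2 = n^3/d$, the claim follows from \eqref{eq:laps}.

\emph{Construction for $(ii)$.}

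Take $p = n$ and $\calX = \Z_n$, with one state per level. Let $P(i,i+1) = 1$ for $i \notin \set{0,1}$, and
$$P(0,1) = P(1,2) = 1 - \eta, \qquad P(0,2) = P(1,1) = \eta.$$
This matrix is doubly stochastic and ergodic. A lap has length $n - 1$ with probability $\eta$, and length $n + l$ with probability $(1-\eta)^2\eta^l$ for $l \geq 0$. Its mean is $n$ and its variance is $\sigma^2 = 2\eta/(1-\eta) \leq 4\eta \leq 2$. The claim again follows from \eqref{eq:laps}.
\end{proof}

\begin{remark}
In construction $(i)$, we have $P^k \one_{V_{p-1}} = \one_{V_{p-1-k}}$ for all $k \leq p - 3$. The dilations of these skipped chains are reducible, so skipping rates of order $n/d = n^2/m$ are needed to see any contraction. This is the order provided by Lemma~\ref{lemma:rates}.
\end{remark}

Comparing with \citet{bps2018}, we see that removing laziness leaves the overall cubic worst case unchanged, whereas it multiplies the worst case for $d$-regular digraphs by $n/d$.

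\begin{oproblem}
Determine the asymptotically optimal constant in the bound $\tmix = \bigO(n^3)$, and the Eulerian digraphs that attain it.
\end{oproblem}

\section{Proofs}
\label{section:proofs}

\subsection{An auxiliary lemma}

For $S \subset \calX$, let $\tau_S \eqdef \min \set{t \geq 0 \colon X_t \in S}$. The following estimate is a standard comparison with the additive reversiblization, and we include its short proof.

\begin{lemma}
\label{lemma:hitting}
For every non-empty $S \subset \calX$ and every $x \in \calX$, we have $\bbE_x \tau_S \leq H \pi(S^\complement)$.
\end{lemma}
\begin{proof}
Fix $y \notin S$, and let $g(x)$ be the expected number of visits to $y$ before $\tau_S$, starting from $x$. Then $g$ vanishes on $S$, and $(I-P)g = \one_{\{y\}}$ on $S^\complement$. Hence $\calE_1(g) = \pi(y)g(y)$, and \eqref{eq:oscillation} gives $g(y)^2 \leq H\pi(y)g(y)$. By the strong Markov property, $g(x) \leq g(y) \leq H\pi(y)$. Summing over $y \notin S$ proves the lemma.
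\end{proof}

\subsection{Proof of Lemma~\ref{lemma:density}}
\label{section:proof-density}

Let $A(t) \eqdef \max_{x,y} P^t(x,y)/\pi(y)$. This sequence is non-increasing, and $A(0) = 1/\pimin \leq H$ by Lemma~\ref{lemma:parameters}-$(iii)$. For $i \geq 0$, put
\begin{equation*}
    \alpha_i \eqdef 64K(4/3)^i, \qquad j_i \eqdef \ceil*{3H(3/4)^{(i+1)/2}}.
\end{equation*}

\subsubsection{Reduction of the density by a constant factor}
We claim that for all $i, t \geq 0$,
\begin{equation}
\label{eq:one-scale}
    A(t) \leq \alpha_{i+1} \implies A(t + j_i) \leq \alpha_i.
\end{equation}
Assume $A(t) \leq \alpha_{i+1}$. Let $s = \alpha_{i+1}/8$ and $S = \set{w \in \calX \colon r_s(w) \leq 1/2}$. By Lemma~\ref{lemma:parameters}-$(ii)$ and Markov's inequality,
\begin{equation*}
    \pi(S^\complement) \leq 2\sqrt{K/s} = \frac{1}{\sqrt{2}} (3/4)^{(i+1)/2} < 1.
\end{equation*}
So $S$ is non-empty, and Lemma~\ref{lemma:hitting} gives $\bbP_x(\tau_S \geq j_i) \leq 1/(3\sqrt{2}) \leq 1/4$ for every $x$.

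Let $w \in S$ and $l \geq t$, and decompose $P^{l+1} = R_s P^l + (P - R_s)P^l$. Since $R_s(w,\cdot) \leq s\pi$ and $\pi$ is stationary, $(R_sP^l)(w,y) \leq s\pi(y)$. The row $(P - R_s)(w,\cdot)$ is non-negative and has mass at most $1/2$. It follows that
\begin{equation*}
    P^{l+1}(w,y) \leq \left( s + \frac{\alpha_{i+1}}{2} \right) \pi(y) = \frac{5}{8} \alpha_{i+1} \pi(y).
\end{equation*}
On the event $\tau_S < j_i$, we apply this bound at time $\tau_S$, when at least $t+1$ of the $t + j_i$ steps remain. On the event $\tau_S \geq j_i$, we apply the bound $A(t) \leq \alpha_{i+1}$ at time $j_i$. The strong Markov property yields
\begin{equation*}
    \frac{P^{t + j_i}(x,y)}{\pi(y)} \leq \left( \frac{5}{8} + \frac{3}{8} \bbP_x(\tau_S \geq j_i) \right) \alpha_{i+1} \leq \frac{23}{32} \alpha_{i+1} \leq \alpha_i,
\end{equation*}
which proves \eqref{eq:one-scale}.

\subsubsection{Summation over the scales}
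Let $J = \ceil{4 \log H}$. Then $J \leq 4H$, and $\alpha_J \geq (4/3)^J \geq H \geq A(0)$ because $\log(4/3) > 1/4$. Applying \eqref{eq:one-scale} for $i = J-1, \dots, 0$ shows that $A(t) \leq \alpha_0 = 64K$ as soon as $t \geq \sum_{i < J} j_i$. Finally,
\begin{equation*}
    \sum_{i < J} j_i \leq J + 3H \sum_{i \geq 1} \left( \frac{\sqrt{3}}{2} \right)^{i} \leq 4H + 20H = 24H.
\end{equation*}
\hfill\qedsymbol

\end{document}
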